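\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

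\title{Closed formulas for cobordism-valued intersection theory on $\oM_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate all cobordism-valued psi-class intersections on $\oM_{0,n}$ by a single residue formula, valid for the universal formal group law. Its ingredients are integrals over permutohedral varieties, given by explicit sums over permutations. In each positive genus, we express the rational cobordism-valued descendent potential in terms of the same kind of sums and finitely many Hodge integrals. For the complex elliptic genus, we write the formulas in terms of Weierstrass functions.
\end{abstract}

\maketitle

\section{Introduction}

Gromov--Witten invariants with values in cobordism were proposed by Kontsevich \cite{Ko95}. Coates and Givental \cite{Coates,CG} defined them with rational coefficients, and related them to the cohomological invariants by a quantized symplectic transformation. For a point in genus zero the invariants are integral, and Ellis-Bloor \cite{EB1} proved that they are determined by a recursion which lifts the string equation to algebraic cobordism. The sequel \cite{EB2} gives a second recursion for the one-point invariants, a formula for $[\oM_{0,n}]$ modulo decomposables, and closed formulas for the one-point invariants of the hyperbolic formal group law. Closed formulas with arbitrary insertions are known in the Chow ring \cite{Witten} and in $K$-theory \cite{Lee}.

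In this paper we replace the recursions by closed formulas, for the universal formal group law, arbitrary insertions and every genus. We work over an algebraically closed field of characteristic zero, with the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LM}. Let $\L$ be its coefficient ring, the Lazard ring, and let $x+_\Omega y$ be the universal formal group law, with inverse $\bar x$. We write $\int_X$ for the pushforward to a point in $\Omega^*$, and $\psi_i=c_1(L_i)$ for the first Chern class of the $i^{\text{th}}$ cotangent line bundle.

For $f\in\L[[x]]$ and $m\ge0$, define
\begin{equation}\label{Pf}
p_m(f)=\Biggl[\,\sum_{\rho\in S_{m+1}}\frac{f(x_{\rho(1)})}{\prod_{i=1}^m\bigl(x_{\rho(i)}+_\Omega\bar x_{\rho(i+1)}\bigr)}\Biggr]_{x_1=\dots=x_{m+1}=0},
\qquad P_f=\sum_{m\ge0}p_m(f)\frac{\tau^m}{m!}.
\end{equation}
The sum in brackets is a power series, and $p_m(f)\in\L$ is an integral over the permutohedral variety $X_m$ of dimension $m$ (Lemma \ref{Permutohedra}). We have $P_1=1+O(\tau)$ and $-P_{\bar x}=\tau+O(\tau^2)$. Put $t=-P_{\bar x}/P_1$ and $t'=dt/d\tau$. Our main theorem in genus zero is the following.

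\begin{thm}\label{GenusZero}
For $n\ge3$ and $f_1,\dots,f_n\in\L[[x]]$, we have
\begin{align*}
\int_{\oM_{0,n}}f_1(\psi_1)\dotsm f_n(\psi_n)
&=(n-3)!\,\Res_{\tau=0}\frac{P_{f_1}\dotsm P_{f_n}}{P_1\,(-P_{\bar x})^{n-2}}\,d\tau\\
&=\Bigl(\frac1{t'}\frac{d}{d\tau}\Bigr)^{n-3}\biggl(\frac{P_1}{t'}\prod_{i=1}^n\frac{P_{f_i}}{P_1}\biggr)\bigg|_{\tau=0}.
\end{align*}
\end{thm}

Taking $f_i=x^{d_i}$ solves the recursion of \cite[Theorem 1.1]{EB1}. The second expression uses only products, derivatives and inverses of units in the ring of divided power series over $\L$. It can therefore be evaluated in any oriented cohomology theory, including those with torsion coefficients.

\begin{cor}\label{OnePoint}
Let $I_f(t)=\sum_{m\ge0}\frac{t^m}{m!}\int_{\oM_{0,m+3}}f(\psi_1)$. Then $I_f(t)\,dt=P_f\,d\tau$ under the substitution $t=-P_{\bar x}/P_1$, and
\[
\int_{\oM_{0,n}}f_1(\psi_1)\dotsm f_n(\psi_n)=\frac{d^{n-3}}{dt^{n-3}}\,\frac{I_{f_1}\dotsm I_{f_n}}{I_1^{\,n-1}}\bigg|_{t=0}.
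\]
In particular, $\sum_{m\ge1}[\oM_{0,m+2}]\,t^m/m!=\sum_{m\ge1}[X_{m-1}]\,\tau^m/m!$.
\end{cor}

In positive genus $\oM_{g,n}$ is a stack. Following \cite{CG}, the intersections are then defined in $\L_\Q=\L\otimes\Q$, by the Riemann--Roch formula \eqref{RR} below. With $\bt(x)=\sum_kt_kx^k$, let
\[
\F_g=\sum_{n>2-2g}\frac1{n!}\int_{\oM_{g,n}}\bt(\psi_1)\dotsm\bt(\psi_n)\ \in\ \L_\Q[[t_0,t_1,\dots]].
\]
Let $\ep(z)$ be the exponential of the formal group law. We identify power series in one and two variables with their coefficient vectors and matrices, indexed by $k,l\ge0$. Define
\begin{gather}
q(z)=\bt(\ep(z))+\ep(-z),\qquad A(z,w)=\frac1{\ep(-z-w)}+\frac1{z+w},\notag\\
Q_{kl}=\sum_{m\ge0}\frac{\tau^{m+1}}{(m+1)!}\Biggl[\,\sum_{\rho\in S_{m+1}}\frac{y_{\rho(1)}^k\,(-y_{\rho(m+1)})^l}{\prod_{i=1}^m\ep(y_{\rho(i)}-y_{\rho(i+1)})}\Biggr]_{y=0}.\label{Qdef}
\end{gather}
Let $U$ be the upper triangular matrix with $U_{kl}=\tau^{l-k}/(l-k)!$, and put
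\begin{equation}\label{Flowed}
q^\tau=U(1+AQ)\,q,\qquad A^\tau=U(A+AQA)\,U^\T .
\end{equation}
Let $\tau_*\in\L_\Q[[t_0,t_1,\dots]]$ be the unique root of $P_{\bt+\bar x}(\tau)$ without constant term; it is given explicitly by \eqref{Lagrange} below. We will see that $q^{\tau_*}(0)=0$, so that we may define $h_0,h_1,\dots$ by
\[
q^{\tau_*}(z)=-z\exp\Bigl(-\sum_{k\ge0}h_kz^k\Bigr).
\]
Finally, let $\mathsf G_{g,n}$ be the finite set of stable graphs of genus $g$ with $n$ legs. On $\oM_\Gamma=\prod_v\oM_{g(v),n(v)}$ we use the following classes in the Chow ring: the psi-class $z_a$ at a half-edge $a$, the sum $\kappa_k$ of the Arbarello--Cornalba kappa classes of the factors, and $\Lambda=\prod_j y_j/\ep(y_j)$, where the $y_j$ are the Chern roots of the dual Hodge bundle. We write $\int^\CH$ for the degree map in the Chow ring.

\begin{thm}\label{AllGenera}
We have
\[
\F_0=\frac12\int_0^{\tau_*}\frac{P_{\bt+\bar x}^{\,2}}{P_1}\,d\tau,\qquad
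\F_1=\frac{h_0}{24}-\frac{[\P^1]}{48}\,\tau_*+\frac12\int_0^{\tau_*}A^\tau(0,0)\,d\tau,
\]
and for $g\ge2$,
\[
\F_g=\sum_{\Gamma\in\mathsf G_{g,0}}\frac1{|\Aut\Gamma|}\int^\CH_{\oM_\Gamma}\Lambda\,\exp\Bigl(\sum_{k\ge0}h_k\kappa_k\Bigr)\prod_{\text{edges }\{a,b\}}A^{\tau_*}(z_a,z_b).
\]
\end{thm}

The graphs here have no legs. Thus, for fixed $g$, all the intersections on all the spaces $\oM_{g,n}$ are expressed through finitely many Hodge integrals, which are known by \cite{Mumford,Ko92,Faber}. Some such input is unavoidable, since the intersections of top degree are the Witten--Kontsevich numbers. Along the way we extend the cobordism-valued string equation to every genus (Proposition \ref{String}).

\subsection{Calculations}
Let $u_1=[\P^1]$, $u_2=[\P^2]$ and $u_3=[\mathrm{Bl}_{\mathrm{pt}}\P^3]-[\P^1]^3$, as in \cite{EB1}. By Appendix \ref{Appendix},
\begin{align*}
P_1&=1+u_1\tau+(3u_1^2-2u_2)\tfrac{\tau^2}{2!}+(19u_1^3-18u_1u_2+10u_3)\tfrac{\tau^3}{3!}+\dotsb,\\
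-P_{\bar x}&=\tau+2u_1\tfrac{\tau^2}{2!}+(8u_1^2-5u_2)\tfrac{\tau^3}{3!}+(64u_1^3-60u_1u_2+33u_3)\tfrac{\tau^4}{4!}+\dotsb.
\end{align*}

\begin{exmp}
Theorem \ref{GenusZero} gives
\[
[\oM_{0,4}]=u_1,\qquad[\oM_{0,5}]=4u_1^2-3u_2,\qquad[\oM_{0,6}]=31u_1^3-30u_1u_2+17u_3,
\]
as in the tables of \cite{EB1}. Theorem \ref{AllGenera} gives $[\oM_{1,1}]=\frac5{24}u_1$ and $[\oM_{1,2}]=\frac38u_1^2-\frac13u_2$.
\end{exmp}

For the complex elliptic genus, which contains the $\chi_y$-genus as a degeneration, the sums over permutations can be eliminated. Theorem \ref{Elliptic} gives $A^\tau$ in terms of Weierstrass functions, and $q^\tau$ as a single residue.

\subsection{Outline of the proof}
We first write $\F_g$ as a sum over stable graphs, with $q$ attached to the legs and $A$ to the edges. This step is the theorem of Coates and Givental for a point, and we reprove it in the form that we need. We then let both $q$ and $A$ vary. The string equation becomes a vector field on the space of such pairs, along which the graph sum changes in a known way. Its component in $A$ is a Riccati equation, and the main point is that permutohedral varieties solve it.

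\begin{lem}\label{KeyLemma}
Put $K^\tau(z,w)=A^\tau(z,w)-\frac1{z+w}$. Then $q^0=q$, $A^0=A$, and
\begin{align*}
\partial_\tau q^\tau(z)&=\frac{q^\tau(z)}z+q^\tau(0)\,K^\tau(z,0),\\
\partial_\tau K^\tau(z,w)&=\Bigl(\frac1z+\frac1w\Bigr)K^\tau(z,w)+K^\tau(z,0)\,K^\tau(0,w).
\end{align*}
\end{lem}

We follow this flow until $q^\tau(0)$ vanishes, at which point the graph sum becomes finite. In ordinary cohomology, where $A=0$, this way of using the string equation goes back to Dijkgraaf--Witten \cite{DW} and Itzykson--Zuber \cite{IZ}.

\subsection{Organization}
Section \ref{Background} recalls the Riemann--Roch formula and treats permutohedral varieties. Section \ref{Class} derives the graph sum. In Section \ref{StringSection} we integrate the string equation and prove Theorems \ref{GenusZero} and \ref{AllGenera}. Section \ref{Special} specializes to the Chow ring, $K$-theory and the elliptic genus. Appendix \ref{Appendix} contains the low-degree calculations.

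\section{Algebraic cobordism}\label{Background}

\subsection{The Riemann--Roch formula}
The logarithm of the universal formal group law is $\ell(x)=\sum_{m\ge0}[\P^m]x^{m+1}/(m+1)$, and $\ep$ is its compositional inverse. Write
\[
r(z)=\frac1{\ep(z)}-\frac1z=\sum_{j\ge0}r_jz^j .
\]
The class $r_j$ has dimension $j+1$, we have $r_0=[\P^1]/2$, and $A(z,w)=r(-z-w)$. Let $\Td$ be the multiplicative characteristic class of the series $z/\ep(z)=1+zr(z)$. For a smooth projective variety $X$ with line bundles $L_1,\dots,L_n$, and $z_i=c_1^\CH(L_i)$, the Riemann--Roch formula \cite[Section 4.1]{LM} reads
\begin{equation}\label{RR}
\int_X\prod_if_i(c_1(L_i))=\int_X^\CH\Td(T_X)\prod_if_i(\ep(z_i)).
\end{equation}
For $X=\oM_{g,n}$ with $g>0$, this is the definition of the left side. Since $\L$ is torsion-free, identities in $\L$ may be proved in $\L_\Q$.

Give $\tau$ weight $1$, give $t_k$ weight $k+1$, and give a class in $\L_\Q$ its dimension as weight. Let $R$ be the completion of $\L_\Q[\tau,t_0,t_1,\dots]$ with respect to the weight, and let $\mm\subset R$ be the ideal of elements with no term of weight zero.

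\subsection{Permutohedral varieties}
We view $X_m$ as the Losev--Manin space \cite{LoM} of chains of rational curves, with a marked point $0$ on the first component, a marked point $\infty$ on the last, and $m+1$ further points which may collide. It is a smooth projective toric variety, and we use the following standard facts.

The closed toric strata are indexed by the ordered partitions $(J_1,\dots,J_p)$ of $\{1,\dots,m+1\}$, and are isomorphic to $\prod_jX_{|J_j|-1}$. A node with branches $a,b$ contributes the summand $L_a^\vee\otimes L_b^\vee$ to the normal bundle. The birational contraction $\oM_{0,m+3}\to X_m$ pulls back $L_0$ and $L_\infty$ to the corresponding cotangent line bundles. Hence $\int^\CH_{X_m}z_0^kz_\infty^l$ equals $\binom mk$ if $k+l=m$, and vanishes otherwise.

Define a vector $\bb$ and a symmetric matrix $B$ by
\[
\bb_k=\frac{\tau^k}{k!},\qquad B=\int_0^\tau\bb\,\bb^\T d\tau,\qquad\text{so that}\quad B_{kl}=\frac{\tau^{k+l+1}}{k!\,l!\,(k+l+1)}.
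\]
All matrix products below converge $\tau$-adically, because every summation index carries a corresponding power of $\tau$.

\begin{lem}\label{Permutohedra}
The sums in brackets in \eqref{Pf} and \eqref{Qdef} are power series, and
\[
p_m(f)=\int_{X_m}f(\psi_0),\qquad
Q_{kl}=\sum_{m\ge0}\frac{\tau^{m+1}}{(m+1)!}\int^\CH_{X_m}\Td(T_{X_m})\,z_0^kz_\infty^l .
\]
Moreover, $Q=B+BAB+BABAB+\dotsb$.
\end{lem}

For $f=1$, a formula of this kind is given by Buchstaber and Veselov \cite[Theorem 5.2]{BV}.

\begin{proof}
Let the torus of rank $m+1$ rescale the $m+1$ points separately. At a fixed point, these points lie on distinct components, in some order $\rho(1),\dots,\rho(m+1)$. On the component of the $i^{\text{th}}$ point, the cotangent lines at the ends facing $0$ and $\infty$ have weights $y_i$ and $-y_i$. So the tangent weights of $X_m$ are the $y_{\rho(i)}-y_{\rho(i+1)}$, while $L_0$ and $L_\infty$ have weights $y_{\rho(1)}$ and $-y_{\rho(m+1)}$. By the localization formula, the bracket in \eqref{Qdef} is the equivariant integral of $\Td(T_{X_m})z_0^kz_\infty^l$. This proves the formula for $Q_{kl}$. The substitution $x_i=\ep(y_i)$ and \eqref{RR} give the formula for $p_m(f)$.

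Since $X_m$ is toric, $\Td(T_{X_m})=\prod_D(1+D\,r(D))$, the product being over the toric divisors. Expanding gives a sum over the strata, with a factor $r(-z_a-z_b)=A(z_a,z_b)$ for each node. We also have
\[
\sum_{m\ge0}\frac{\tau^{m+1}}{(m+1)!}\int^\CH_{X_m}z_0^kz_\infty^l=B_{kl}.
\]
Hence the ordered partitions with $p$ blocks contribute $B(AB)^{p-1}$ to $Q$.
\end{proof}

\section{The cobordism class of $\oM_{g,n}$}\label{Class}

\subsection{The Todd class}
Let $\E$ be the Hodge bundle, so that $\Lambda=\Td(\E^\vee)$. For $\Gamma\in\mathsf G_{g,n}$, let $\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$ be the gluing map. The classes $\Lambda$ and $\kappa_k$ pull back under $\xi_\Gamma$ to the classes of the same names, and $\Lambda$ is the product of the classes $\Lambda$ of the factors. Write $\log(-z/\ep(-z))=\sum_{k\ge1}\gamma_kz^k$.

\begin{lem}\label{Todd}
We have
\[
\Td(T_{\oM_{g,n}})=\Lambda\exp\Bigl(\sum_{k\ge1}\gamma_k\kappa_k\Bigr)\sum_{\Gamma\in\mathsf G_{g,n}}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\prod_{\{a,b\}}A(z_a,z_b).
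\]
\end{lem}

\begin{proof}
Let $\xi$ be the map to $\oM_{g,n}$ from the normalization of the boundary, and let $\mathcal N$ be its normal line bundle, with first Chern class $\nu=-z_a-z_b$. There is an exact sequence
\[
0\to T^{\log}\to T_{\oM_{g,n}}\to\xi_*\mathcal N\to0 .
\]
If $\pi$ is the universal curve, then $(T^{\log})^\vee=R\pi_*(\omega_\pi\otimes L_{n+1})$ and $R\pi_*\omega_\pi=\E-\Oo$. The class $z=z_{n+1}$ vanishes on the sections and on the locus of nodes. After multiplication by $e^z-1$, we may therefore replace $c_1(\omega_\pi)$ by $z$, and the usual Todd class of $\pi$ by $z/(e^z-1)$. Grothendieck--Riemann--Roch gives
\[
\ch\bigl((T^{\log})^\vee\bigr)-\ch(\E)+1=\pi_*\Bigl((e^z-1)\,e^z\,\frac z{e^z-1}\Bigr)=\sum_{k\ge0}\frac{\kappa_k}{k!}.
\]
Thus $\Td(T^{\log})=\Lambda\exp(\sum_{k\ge1}\gamma_k\kappa_k)$.

Likewise $\ch(\xi_*\mathcal N)=\xi_*((e^\nu-1)/\nu)$. So $\Td(\xi_*\mathcal N)=\exp(\xi_*\chi)$, where $\chi=\nu^{-1}\log(\nu/\ep(\nu))$. For a power series $\alpha(\nu)$, put
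\[
\mathsf S(\alpha)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\prod_{\{a,b\}}\alpha(-z_a-z_b).
\]
In the excess intersection formula for two strata \cite[Appendix A]{GP}, each edge comes from the first graph, from the second, or from both, and in the last case it carries a factor $\nu$. Hence
\[
\mathsf S(\alpha)\,\mathsf S(\alpha')=\mathsf S(\alpha+\alpha'+\nu\alpha\alpha').
\]
It follows that $\lambda\mapsto\mathsf S((e^{\lambda\nu\chi}-1)/\nu)$ is a one-parameter group, with derivative $\xi_*\chi$ at $\lambda=0$. Setting $\lambda=1$ gives $\exp(\xi_*\chi)=\mathsf S(r)$.
\end{proof}

\subsection{The graph sum}
Let $v\in R[[z]]$, and let $C\in R[[z,w]]$ be symmetric. Call $(v,C)$ \emph{small} if all coefficients of $v(z)+z$ and of $C$ lie in $\mm$. For such a pair, define
\[
G_g(v,C)=\sum_{n>2-2g}\frac1{n!}\sum_{\Gamma\in\mathsf G_{g,n}}\frac1{|\Aut\Gamma|}\int^\CH_{\oM_\Gamma}\Lambda\prod_{i=1}^n\bigl(v(z_i)+z_i\bigr)\prod_{\{a,b\}}C(z_a,z_b).
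\]
The term with $n$ legs is a polynomial in the coefficients of $v$ and $C$ and has weight at least $n$, so the sum converges. Equivalently, we may sum over connected graphs without legs, not necessarily stable, and then sum at each vertex over the number $m$ of legs with weight $1/m!$. The following standard lemma (compare \cite{MZ}) evaluates these inner sums.

\begin{lem}\label{Kappa}
Let $c_0,c_1,\ldots\in\mm$ and $T(z)=z\bigl(1-\exp(-\sum_kc_kz^k)\bigr)$. For a monomial $\alpha$ in $z_1,\dots,z_n$,
\[
\sum_{m>2-2g-n}\frac1{m!}\int^\CH_{\oM_{g,n+m}}\Lambda\,\alpha\prod_{j=1}^mT(z_{n+j})=
\begin{cases}
\int^\CH_{\oM_{g,n}}\Lambda\,\alpha\exp(\sum_kc_k\kappa_k),&2g-2+n>0,\\
c_0/24,&(g,n)=(1,0),\\
0,&g=0,\ n\le2.
\end{cases}
\]
\end{lem}

\begin{proof}
In the stable case, the pushforward of $\alpha\prod_jz_{n+j}^{k_j+1}$ is $\alpha\sum_{\rho\in S_m}\prod_Z\kappa_{k(Z)}$, where $Z$ runs over the cycles of $\rho$ and $k(Z)=\sum_{j\in Z}k_j$ \cite[Section 1]{AC}. The exponential formula for cycles gives the result, because $-\log(1-T/z)=\sum_kc_kz^k$. In the unstable cases, the integrand has degree at least $m$. This exceeds the dimension if $g=0$. If $(g,n)=(1,0)$, only $\int^\CH z_1\dotsm z_m=(m-1)!/24$ contributes, and the sum is $\sum_{m\ge1}(1-e^{-c_0})^m/24m=c_0/24$.
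\end{proof}

\begin{prop}[Coates--Givental]\label{GraphSum}
The pair $(q,A)$ is small, and $\F_g=G_g(q,A)$.
\end{prop}

\begin{proof}
We have $q(z)+z=\bt(\ep(z))+T(z)$, where $T(z)=z+\ep(-z)$ is the series of Lemma \ref{Kappa} with $c_0=0$ and $c_k=\gamma_k$. Smallness follows. Expand $G_g(q,A)$ multilinearly, and at each vertex sum over the legs which carry $T$. By Lemma \ref{Kappa}, a vertex contributes zero unless it is stable without these legs. If it is, the legs are replaced by $\exp(\sum_k\gamma_k\kappa_k)$. The result is $\F_g$, by Lemma \ref{Todd} and \eqref{RR}.
\end{proof}

\section{The string equation in cobordism}\label{StringSection}

\subsection{The string equation as a vector field}
Let $N$ be the shift $(Nv)_k=v_{k+1}$, and let $\one$ be the coefficient vector of the constant series $1$. Consider the vector field
\begin{equation}\label{Field}
\dot v=Nv+v_0\,C\one,\qquad\dot C=NC+CN^\T+C\one\one^\T C .
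\end{equation}
As a series, $Nv=(v(z)-v(0))/z$. So with $K=C-\frac1{z+w}$, these equations read
\begin{equation}\label{FieldSeries}
\dot v=\frac{v(z)}z+v(0)K(z,0),\qquad\dot C=\Bigl(\frac1z+\frac1w\Bigr)K(z,w)+K(z,0)K(0,w).
\end{equation}

\begin{lem}\label{Derivative}
The derivative of $G_g$ along \eqref{Field} is $-\frac12v_0^2$ for $g=0$, is $\frac1{24}r_0-\frac12C_{00}$ for $g=1$, and is zero for $g\ge2$.
\end{lem}

\begin{proof}
We treat the coefficients of $v+z$ and $C$ as indeterminates. Put $\partial_k=\partial/\partial v_k$, $G=\sum_g\hbar^gG_g$ and $Z=\exp(G/\hbar)$. By Wick's formula,
\[
Z(v,C)=e^\Delta Z(v,0),\qquad\Delta=\frac\hbar2\sum_{k,l}C_{kl}\partial_k\partial_l .
\]
The class $\Lambda$ is compatible with forgetting points, and $\int^\CH_{\oM_{1,1}}\Lambda=-r_0/24$. The ordinary string equation therefore says that $Z(v,0)$ is annihilated by
\[
\sum_kv_{k+1}\partial_k+\frac{v_0^2}{2\hbar}-\frac{r_0}{24}.
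\]
Conjugation by $e^\Delta$ fixes $\partial_k$ and sends $v_k$ to $v_k+\hbar\sum_lC_{kl}\partial_l$. So $Z(v,C)$ is annihilated by
\[
\sum_k(v_{k+1}+v_0C_{k0})\partial_k+\frac\hbar2\sum_{k,l}(C_{k+1,l}+C_{k,l+1}+C_{k0}C_{0l})\partial_k\partial_l+\frac{v_0^2}{2\hbar}+\frac{C_{00}}2-\frac{r_0}{24}.
\]
In other words,
\begin{equation}\label{PDE}
\sum_k\dot v_k\,\partial_kG+\frac12\sum_{k,l}\dot C_{kl}\bigl(\partial_kG\,\partial_lG+\hbar\,\partial_k\partial_lG\bigr)=-\frac{v_0^2}2+\hbar\Bigl(\frac{r_0}{24}-\frac{C_{00}}2\Bigr).
\end{equation}
By Wick's formula again, the second sum is the derivative of $G$ with respect to $C$ in the direction $\dot C$.
\end{proof}

At the point $(q,A)$, this is a string equation in every genus. Let $\partial\oM_{g,n}$ be the disjoint union of $\oM_{g-1,n+2}$ and of the products $\oM_{g_1,J\cup\{a\}}\times\oM_{g_2,J^c\cup\{b\}}$, over all ordered stable splittings of the genus and the markings. In each case $a$ and $b$ denote the two new markings.

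\begin{prop}[String equation]\label{String}
For $2g-2+n>0$, we have
\begin{multline*}
-\int_{\oM_{g,n+1}}\frac{\bar\psi_{n+1}}{\ell(\psi_{n+1})}\prod_{i=1}^nf_i(\psi_i)
=\sum_{i=1}^n\int_{\oM_{g,n}}\Bigl(\frac{f_i(\psi_i)}{\ell(\psi_i)}+\frac{f_i(0)}{\bar\psi_i}\Bigr)\prod_{j\ne i}f_j(\psi_j)\\
+\frac12\int_{\partial\oM_{g,n}}\biggl(\Bigl(\frac1{\ell(\psi_a)}+\frac1{\ell(\psi_b)}\Bigr)\frac1{\bar\psi_a+_\Omega\bar\psi_b}+\frac1{\bar\psi_a\bar\psi_b}\biggr)\prod_{i=1}^nf_i(\psi_i).
\end{multline*}
Each factor written with denominators is a power series in the psi-classes.
\end{prop}

\begin{proof}
Evaluate \eqref{PDE} at $(q,A)$. By Proposition \ref{GraphSum}, $\partial_k$ inserts $\ell(\psi)^k$ at a new marking. Substitute $z=\ell(x)$ and $w=\ell(y)$ in \eqref{FieldSeries}, so that $v=\bt(x)+\bar x$ and $K=1/(\bar x+_\Omega\bar y)$. Now take the terms of genus $g$ and degree $n$ in $\bt$, and polarize. The right side of \eqref{PDE} contributes only for $(g,n)=(0,2)$ and $(1,0)$.
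\end{proof}

\subsection{Integrating the vector field}
Put $M=(1-AB)^{-1}$. By Lemma \ref{Permutohedra}, $Q=BM$ is symmetric and $M=1+AQ$. So \eqref{Flowed} becomes
\[
q^\tau=UMq,\qquad A^\tau=UMAU^\T .
\]

\begin{proof}[Proof of Lemma \ref{KeyLemma}]
At $\tau=0$ we have $U=M=1$. Next,
\[
\partial_\tau U=NU,\qquad U^\T\one=\bb,\qquad\partial_\tau M=MA\,\bb\bb^\T M .
\]
It follows that $q^\tau(0)=\bb^\T Mq$ and $A^\tau\one=UMA\bb$. Therefore
\begin{align*}
\partial_\tau q^\tau&=Nq^\tau+(UMA\bb)(\bb^\T Mq)=Nq^\tau+q^\tau(0)\,A^\tau\one,\\
\partial_\tau A^\tau&=NA^\tau+A^\tau N^\T+(UMA\bb)(\bb^\T MAU^\T)=NA^\tau+A^\tau N^\T+A^\tau\one\one^\T A^\tau .
\end{align*}
This is \eqref{Field}, which is equivalent to \eqref{FieldSeries}.
\end{proof}

For a power series $f(x)$, define $s_f(\tau)=\bb^\T M\,f(\ep(z))$, where $f(\ep(z))$ stands for its coefficient vector.

\begin{lem}\label{RankOne}
We have $s_1=1+O(\tau)$, $P_f=s_1s_f$ and $q^\tau(0)=s_{\bt+\bar x}$.
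\end{lem}

\begin{proof}
The first statement is clear, and the last holds because $\overline{\ep(z)}=\ep(-z)$. Since $M^\T=1+QA$,
\[
\partial_\tau Q=\bb\bb^\T M+BMA\,\bb\bb^\T M=M^\T\bb\,\bb^\T M .
\]
By Lemma \ref{Permutohedra}, $P_f=f(\ep(z))^\T(\partial_\tau Q)\one=s_fs_1$.
\end{proof}

\subsection{The closed formulas}
From $p_0(\bar x)=0$ and $p_1(\bar x)=\int_{\P^1}\bar\psi_0=-1$ we get $-P_{\bar x}=\tau+O(\tau^2)$. So the equation $P_\bt+P_{\bar x}=0$ has a unique solution $\tau_*$ without constant term. It can be written as $\tau=\phi(\tau)$, where $\phi=-\tau P_\bt/P_{\bar x}$ is a power series in $\tau$ which is linear in $\bt$. For any power series $W$, Lagrange inversion gives
\begin{equation}\label{Lagrange}
W(\tau_*)=W(0)+\sum_{m\ge1}\frac1m\Res_{\tau=0}W'(\tau)\Bigl(\frac{P_\bt}{-P_{\bar x}}\Bigr)^md\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{AllGenera}]
The pair $(q^\tau,A^\tau)$ is small, being congruent to $(q,A)$ modulo $\tau$. By Lemma \ref{KeyLemma} it is an integral curve of \eqref{Field}. Integrating Lemma \ref{Derivative} and using Proposition \ref{GraphSum}, we obtain
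\begin{equation}\label{Transport}
\F_g=G_g(q^\tau,A^\tau)+\frac{\delta_{g,0}}2\int_0^\tau q^\tau(0)^2\,d\tau+\delta_{g,1}\Bigl(\frac12\int_0^\tau A^\tau(0,0)\,d\tau-\frac{r_0\tau}{24}\Bigr).
\end{equation}
By Lemma \ref{RankOne}, $q^\tau(0)^2=P_{\bt+\bar x}^{\,2}/P_1$ and $q^{\tau_*}(0)=0$. We substitute $\tau=\tau_*$, which is allowed since $\tau_*\in\mm$. Then $q^{\tau_*}(z)+z$ is the series $T$ of Lemma \ref{Kappa}, with $c_k=h_k\in\mm$.

Write $G_g(q^{\tau_*},A^{\tau_*})$ as a sum over graphs without legs, and apply Lemma \ref{Kappa} at each vertex. A graph contributes zero if it has a vertex of genus zero with at most two half-edges. Any other graph is stable, or is a single vertex of genus one with no edges. There are no stable graphs without legs in genus $0$ or $1$. Hence $G_0=0$ and $G_1=h_0/24$, while for $g\ge2$ we get the stated sum over $\mathsf G_{g,0}$. The theorem now follows from \eqref{Transport} and $r_0=[\P^1]/2$.
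\end{proof}

\begin{proof}[Proof of Theorem \ref{GenusZero}]
We have $P_{x^d}=O(\tau^d)$, so both sides vanish if some $f_i$ is divisible by $x^{n-2}$. We may thus assume that the $f_i$ are polynomials. Differentiate the formula for $\F_0$ with respect to $\bt$, first in the direction $f_1$ and then in the direction $f_2$. Since $P_{\bt+\bar x}(\tau_*)=0$, the upper limit contributes at neither step, and we get
\[
\sum_{m\ge1}\frac1{m!}\int_{\oM_{0,m+2}}f_1(\psi_1)f_2(\psi_2)\prod_{j=3}^{m+2}\bt(\psi_j)=\int_0^{\tau_*}\frac{P_{f_1}P_{f_2}}{P_1}\,d\tau .
\]
By \eqref{Lagrange}, the part of the right side of degree $m$ in $\bt$ is
\[
\frac1m\Res_{\tau=0}\frac{P_{f_1}P_{f_2}P_\bt^{\,m}}{P_1\,(-P_{\bar x})^m}\,d\tau .
\]
Take $m=n-2$, multiply by $m!$ and polarize. This gives the first formula. The differential form in it equals
\[
\frac{P_1}{t'}\prod_{i=1}^n\frac{P_{f_i}}{P_1}\cdot\frac{dt}{t^{n-2}},
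\]
and computing the residue in the coordinate $t$ gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OnePoint}]
With $f_1=f$ and $f_2=\dots=f_n=1$, the second formula of Theorem \ref{GenusZero} gives the Taylor coefficients in $t$ of $P_f/t'$. So $I_f=P_f/t'$. Substituting this back into the same formula gives the expression for several insertions. The last statement follows by integrating $I_1\,dt=P_1\,d\tau$.
\end{proof}

\section{The Chow ring, $K$-theory and the elliptic genus}\label{Special}

\subsection{The Chow ring and $K$-theory}
In the Chow ring, $P_{x^d}=\tau^d/d!$ and $-P_{\bar x}=\tau$. Theorem \ref{GenusZero} then reduces to the multinomial formula.

In $K$-theory, $x+_Ky=x+y-\beta xy$, and $\Psi=-\bar x$ corresponds to the class $([L]-1)/\beta$. The bundle $L_0$ is the pullback of $\Oo(1)$ under a birational morphism $X_m\to\P^m$. Hence $p_m(\Psi^d)=\beta^{m-d}\binom md$ and $P_{\Psi^d}=e^{\beta\tau}\tau^d/d!$. So $\int_{\oM_{0,n}}\prod_i\Psi_i^{d_i}$ is $(n-3)!$ times the coefficient of $\tau^{n-3}$ in $e^{\beta\tau}\prod_i\tau^{d_i}/d_i!$. This is Lee's formula \cite{Lee}, in the form given in \cite{EB1}.

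\subsection{The elliptic genus}
By Lemma \ref{RankOne}, Theorem \ref{GenusZero} can also be written as
\begin{equation}\label{sFormula}
\int_{\oM_{0,n}}f_1(\psi_1)\dotsm f_n(\psi_n)=(n-3)!\,\Res_{\tau=0}\frac{s_{f_1}\dotsm s_{f_n}}{(-s_{\bar x})^{n-2}}\,d\tau .
\end{equation}
The next lemma recovers $q^\tau$ and $s_f$ from $K^\tau$, for any formal group law. All expressions in it are expanded in powers of $\tau$ and $z$, with coefficients that are Laurent series in $w$.

\begin{lem}\label{Residue}
We have
\[
q^\tau(z)=\Res_{w=0}q(w)\,e^{\tau/w}K^\tau(z,-w)\,dw,\qquad s_f=\Res_{w=0}f(\ep(w))\,e^{\tau/w}K^\tau(0,-w)\,dw .
\]
\end{lem}

\begin{proof}
Write $K^\tau(z,-w)=\frac1{w-z}+A^\tau(z,-w)$, and let $v$ be any power series. The first summand gives $\Res v(w)e^{\tau/w}\,dw/(w-z)=Uv$. Repeated integration by parts shows that
\[
B_{lk}=\sum_{j=0}^l(-1)^j\frac{\tau^{l-j}}{(l-j)!}\,\frac{\tau^{k+j+1}}{(k+j+1)!}.
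\]
Equivalently, $\Res v(w)e^{\tau/w}(U\alpha)(-w)\,dw=\alpha^\T Bv$ for every power series $\alpha$. Applying this to the rows of $UMA$, we see that the second summand gives $UMABv$. The total is $U(1+MAB)v=UMv$. Now take $v=q$, or take $v=f(\ep(w))$ and set $z=0$.
\end{proof}

Let $\sigma$ and $\zeta$ be the Weierstrass functions of a lattice in $\C$. Fix $c\in\C$ and a point $\eta$ outside the lattice, and put
\[
\Phi_\eta(z)=\frac{\sigma(z+\eta)}{\sigma(z)\sigma(\eta)},\qquad\mu(z)=\frac1z-\zeta(z).
\]
The complex elliptic genus of Krichever \cite{Krichever} and H\"ohn \cite{Hohn} is the homomorphism $\L_\Q\to\C$ under which $1/\ep(z)=e^{cz}\Phi_\eta(z)$. The coefficients of $A^\tau$, $q^\tau$ and $s_f$ lie in $\L_\Q$, so we may apply the genus to them.

\begin{thm}\label{Elliptic}
For the complex elliptic genus, Theorem \ref{AllGenera} and Equation \eqref{sFormula} hold with
\begin{align*}
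A^\tau(z,w)&=\frac1{z+w}+e^{-c(z+w)+\tau\mu(z)+\tau\mu(w)}\,\Phi_{\eta-\tau}(-z-w),\\
q^\tau(z)&=e^{\tau\mu(z)}\Res_{w=0}q(w)\,e^{c(w-z)+\tau\zeta(w)}\,\Phi_{\eta-\tau}(w-z)\,dw,\\
s_f(\tau)&=\Res_{w=0}f(\ep(w))\,e^{cw+\tau\zeta(w)}\,\Phi_{\eta-\tau}(w)\,dw .
\end{align*}
In particular, $A^\tau(0,0)=c+\zeta(\eta-\tau)$.
\end{thm}

\begin{proof}
Let $K$ be the second summand in the proposed formula for $A^\tau$. At $\tau=0$ it equals $1/\ep(-z-w)$. Since $\mu$ is an odd power series, the exponential factor equals $1$ when $z+w=0$, so $K+\frac1{z+w}$ is a power series. The classical identity
\[
\zeta(z)+\zeta(w)+\zeta(\eta)-\zeta(z+w+\eta)=\frac{\sigma(z+w)\,\sigma(z+\eta)\,\sigma(w+\eta)}{\sigma(z)\,\sigma(w)\,\sigma(\eta)\,\sigma(z+w+\eta)}
\]
says that $\Phi_\eta(z)\Phi_\eta(w)=(\zeta(z)+\zeta(w)-\partial_\eta)\Phi_\eta(z+w)$. Replacing $(z,w,\eta)$ by $(-z,-w,\eta-\tau)$, we find
\[
K(z,0)K(0,w)=\partial_\tau K-\bigl(\mu(z)+\mu(w)+\zeta(z)+\zeta(w)\bigr)K=\partial_\tau K-\Bigl(\frac1z+\frac1w\Bigr)K .
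\]
This is the equation of Lemma \ref{KeyLemma}, which determines the Taylor coefficients in $\tau$ from the initial value. Hence $K=K^\tau$. The formulas for $q^\tau$ and $s_f$ follow from Lemma \ref{Residue}, and the value of $A^\tau(0,0)$ follows from $\Phi_\eta(z)=z^{-1}+\zeta(\eta)+O(z)$.
\end{proof}

\begin{exmp}
For $\ep(z)=ze^{-z}$ we have $\Td=e^{c_1}$. Here $K^\tau=-e^{-z-w}/(z+w)$ is a stationary solution of the equation in Lemma \ref{KeyLemma}. Lemma \ref{Residue} and \eqref{sFormula} give the anticanonical degree
\[
\int^\CH_{\oM_{0,n}}c_1^{\,n-3}=\bigl((n-3)!\bigr)^2\Res_{\tau=0}\Bigl(\sum_{k\ge0}\frac{\tau^k}{(k!)^2}\Bigr)^n\Bigl(\sum_{k\ge0}\frac{2^k\tau^{k+1}}{k!\,(k+1)!}\Bigr)^{2-n}d\tau .
\]
For $n=3,\dots,8$ the values are $1,2,5,4,-21,496$. These agree with the classes $[\oM_{0,n}]$ computed in \cite{EB1}.
\end{exmp}

\appendix
\section{Formal group law calculations}\label{Appendix}

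The variety $X_m$ is obtained from $\P^m$ by blowing up the coordinate subspaces in order of dimension, and $p_m(x^j)$ is the class of the preimage of a general linear subspace of codimension $j$. A comparison of Chern numbers gives $[\P^3]=u_1^3+2u_3$ and the following rules. Blowing up a point adds $u_1^2-u_2$ to the class of a surface, and $-u_3$ to that of a threefold. Blowing up a line with normal bundle $\Oo(d)^{\oplus2}$ in a threefold adds $(1-2d)(u_1^3-u_1u_2)-2du_3$.

For example, $X_3$ is the blow-up of $\P^3$ in $4$ points and then $6$ lines with $d=-1$. The preimage of a general hyperplane in $X_4$ is the blow-up of $\P^3$ in $10$ points and then $10$ lines with $d=-2$. We obtain $p_m(x^m)=1$, $p_m(x^{m-1})=u_1$, and the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$m$&$p_m(x^{m-2})$&$p_m(x^{m-3})$\\\hline
$2$&$3u_1^2-2u_2$&\\
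$3$&$6u_1^2-5u_2$&$19u_1^3-18u_1u_2+10u_3$\\
$4$&$10u_1^2-9u_2$&$51u_1^3-50u_1u_2+32u_3$\\\hline
\end{tabular}
\end{center}
Together with the expansion $-\bar x=x+u_1x^2+u_1^2x^3+(2u_1^3-u_1u_2+u_3)x^4+\dotsb$ from \cite[Appendix A]{EB1}, this gives the series $P_1$ and $P_{\bar x}$ of the introduction.

\end{document}
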